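# Randomized Scheduling with Obligatory Tests: The Optimal Competitive Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of the weighted sum of completion times on a single machine when the processing time of each job is revealed only by an obligatory test of known length. For randomized algorithms and arbitrary test times, the best known bounds on the competitive ratio were $4/3$ and $1.618$. We show that the optimal asymptotic ratio is
$$\rho_2=\frac{8}{8-(1+z)^2}\approx1.36824,\qquad\text{where } z+(1+z^2)\arctan z=1 .$$
Arbitrary test times are thus strictly harder than uniform ones, for which the optimal ratio is $4/3$. More generally, we consider jobs with $k$ operations, each of which reveals the length of the next. For every $k$ we characterize the optimal asymptotic ratio $\rho_k$ by an extremal problem for a single random variable, and we prove $\rho_k=2-2/k+O(k^{-2}\log k)$. For independent stochastic jobs, $\rho_k$ is also the exact worst-case gap between the best online policy and the offline optimum.

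## 1 Introduction

A repair cannot begin before the fault has been diagnosed, and the diagnosis tells us how long the repair will take. Dogeas, Erlebach and Liang [3] modelled such situations as *scheduling with obligatory tests*. Job $j$ has a known test time $t_j$. Its processing time $p_j$ becomes known when the test ends, and the goal is to minimize the sum of completion times. They gave deterministic algorithms with ratio $1.861$ for arbitrary test times and $1.585$ for uniform test times, and a lower bound of $\sqrt2$. They asked what randomization can achieve, and whether arbitrary test times allow stronger lower bounds than uniform ones.

The uniform case is now understood. Rozhoň [12] proved that its optimal asymptotic ratios are $1.57\ldots$ for deterministic and $4/3$ for randomized algorithms. For arbitrary test times, the best published upper bound is the ratio $1.618$ of the deterministic algorithm 1-SORT, due to Buld [1]. The best randomized lower bound is the value $4/3$ inherited from the uniform case.

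We determine the randomized ratio for arbitrary test times. We do so in a wider model, in which jobs have weights and may need several rounds of diagnosis. As in Lindermayr et al. [10], a job is a chain of $k$ operations, and finishing one operation reveals the length of the next. The case $k=1$ is offline scheduling and $k=2$ is the model of [3]. Large $k$ approaches non-clairvoyant scheduling, where the optimal ratio is $2$ [11].

### 1.1 Our contributions

Call a random job *fair* if each of its operations finishes the job with probability equal to the length of that operation. On such jobs, every online algorithm needs one unit of time per completion in expectation. The offline optimum depends on the expected minimum of the sizes of two independent copies of the job. Let $\lambda_k$ be the infimum of this quantity over fair jobs with at most $k$ operations, and let $\rho_k=1/\lambda_k$.

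Our main result is that **the optimal asymptotic competitive ratio of randomized algorithms is exactly $\rho_k$, for every $k$** (Theorems 2 and 7). The algorithm handles arbitrary weights and lengths. The lower bound holds for unit weights, even with preemption. The main step of the analysis decomposes an arbitrary random job into fair jobs.

For $k=2$ we solve the extremal problem and obtain $\rho_2\approx1.36824$ (Theorem 10). This settles the first question of [3] for the asymptotic ratio, and it answers the second affirmatively for randomized algorithms. For general $k$ we prove
$$2-\frac{2}{k+1}\;\le\;\rho_k\;\le\;2-\frac{2}{k+2+\frac14\ln k}$$
(Theorem 11). We are not aware of any earlier ratio below $2$ for $k\ge3$.

The adversarial upper bound has an additive term. This term is a constant when test times and weights are at most $1$, however large the processing times are. For independent stochastic jobs we obtain the factor $\rho_k$ with no additive term (Theorem 8). The factor also carries over to parallel machines (Corollary 9).

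### 1.2 Related Work

Dürr et al. [5] introduced adversarial scheduling with *optional* tests; see Buld and Schulz [2] for arbitrary test times and weights in that model. For obligatory tests, Liang and Liang [9] proved a deterministic lower bound of $3/2$ on any number of machines. Lindermayr et al. [10] studied chains of operations with release dates and the flow time objective.

The closest works are [1] and [12]. Rozhoň's randomized algorithm for uniform tests estimates the distribution of processing times from a sample and then applies the best threshold. We adopt this sampling principle. Both papers obtain the bound $4/3$ from a random instance via Yao's principle, and our lower bound generalizes that argument. Buld also gives a simple randomized algorithm with ratio at most $1.359$ for uniform tests, with no additive term. Since $1.359<\rho_2$, our separation of uniform and arbitrary test times holds for strict ratios too. His analysis of 1-SORT reduces instances to ones with a single nonzero priority value, which is similar in spirit to our Lemma 5.

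The indices we use are those of Gittins [6] and Sevcik [13]. Levi et al. [8] proved an index rule optimal for stochastic scheduling with obligatory tests. Lemma 4 is the known prevailing-charge identity [14, 4], and we include its proof. The random shift of phases is the standard shifting technique [7].

### 1.3 Outline of the paper

Section 2 defines the problem and the constants $\rho_k$. Section 3 presents the algorithm, its analysis and the matching lower bound. Section 4 evaluates $\rho_k$, and Section 5 concludes.

## 2 Problem Definition and Preliminaries

**Problem definition.** There are $n$ jobs, all available at time $0$, and one machine. Job $j$ has a known weight $w_j>0$ and $k$ operations of lengths $\ell_{j,1},\dots,\ell_{j,k}\ge0$, which must be executed in this order. The length $\ell_{j,1}$ is known initially, and $\ell_{j,i+1}$ is revealed when operation $i$ ends. Operations are not preempted, but the machine may switch jobs between operations.

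The first $k-1$ operations are *tests*, and their total length is $t_j$. The *size* of the job is $\sigma_j=t_j+\ell_{j,k}$, and its *normalized size* is $y_j=\sigma_j/w_j$. The objective is $\sum_jw_jC_j$, where $C_j$ is the time at which the last operation of $j$ ends.

**The objective function.** Consider a schedule without idle time. Let $d_{i,j}$ be the time spent on job $i$ before job $j$ completes, and let $D(i,j)=d_{i,j}/w_i+d_{j,i}/w_j$. Then
$$\sum_jw_jC_j=\sum_jw_j\sigma_j+\sum_{i<j}w_iw_jD(i,j).\tag{1}$$
We also account for the cost by operations. An operation of job $j$ with length $\ell$ has *charge* $\ell\,(U-w_j/2)$, where $U$ is the weight of the jobs that are unfinished while it runs, including $j$. The charges add up to $\sum_jw_jC_j-\frac12\sum_jw_j\sigma_j$.

**The optimal schedule.** By Smith's rule, it is optimal to execute whole jobs in order of increasing $y_j$, which gives $D(i,j)=\min\{y_i,y_j\}$. Define
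$$N(x)=\sum_{j:\,y_j>x}w_j,\qquad H(x)=\int_0^xN=\sum_jw_j\min\{y_j,x\}.$$
Write $\|\cdot\|$ for the norm of $L^2(0,\infty)$. Since $\|N\|^2=\sum_{i,j}w_iw_j\min\{y_i,y_j\}$, we have
$$\mathit{OPT}=\tfrac12\sum_jw_j\sigma_j+\tfrac12\|N\|^2.\tag{2}$$

**Competitive ratio.** The adversary is oblivious, and $\mathit{ALG}$ denotes the objective value of the algorithm. An algorithm is *asymptotically $\rho$-competitive* if there is a constant $c$ such that $\mathbb E[\mathit{ALG}]\le\rho\,\mathit{OPT}+c$ for all instances with $t_j\le1$ and $w_j\le1$ for every $j$. Any instance can be scaled to this form. The optimal asymptotic ratio is the infimum of the achievable values of $\rho$.

**Fair jobs.**

**Definition 1.** A *fair job with at most $k$ operations* is a random sequence $(s_1,\dots,s_T)$ of numbers in $[0,1]$, of random length $T\in\{1,\dots,k\}$, such that
$$\Pr[T=i\mid T\ge i,\ s_1,\dots,s_i]=s_i\qquad\text{for all } i.$$
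Its size is $S=s_1+\dots+s_T$. We let $\lambda_k$ be the infimum of $\mathbb E\min\{S,S'\}$ over all such jobs, where $S'$ is an independent copy of $S$. We set $\rho_k=1/\lambda_k$.

Every fair job satisfies $\mathbb ES=\sum_i\Pr[T=i]=1$, so $\rho_k\ge1$. We will also use $\rho_k\le2$. This follows from Theorem 11, whose proof does not depend on Section 3.

## 3 Any Number of Tests

Section 3.1 describes the algorithm and Section 3.2 analyzes it. Section 3.3 gives the lower bound. Section 3.4 treats stochastic jobs and parallel machines.

### 3.1 Algorithm SCOUT

**The subroutine INDEX.** A *type* is a vector $\omega=(\omega_1,\dots,\omega_k)\ge0$, and $|\omega|$ is the sum of its entries. A job of weight $w$ and type $\omega$ has operations of lengths $w\omega_1,\dots,w\omega_k$.

A *random job* is a random type with finite mean. It may be accompanied by a random label that is known from the start. We write $\omega_{\le i}$ for the label together with $\omega_1,\dots,\omega_i$.

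For a random job, set $M_{k+1}=0$. For $i=k,\dots,1$, define the *index* $\theta_i$ as the smallest $\theta\ge0$ with
$$\mathbb E\big[(\theta-M_{i+1})^+\mid\omega_{\le i}\big]=\omega_i,\tag{3}$$
and set $M_i=\max\{\theta_i,M_{i+1}\}$. The left side of (3) is continuous in $\theta$, vanishes at $0$ and tends to infinity. Hence $\theta_i$ exists, and it is a function of $\omega_{\le i}$. Prefixes outside the support of the distribution receive index $0$. We write $M=M_1=\max_i\theta_i$.

INDEX draws a uniformly random ranking of the jobs. Operation $i$ of a job gets the *key* $(\max_{l\le i}\theta_l,\ \text{rank of the job})$. INDEX always executes the available operation with the lexicographically smallest key.

Keys never decrease along a job. Therefore operations of different jobs are executed in the order of their keys, and the delay between two jobs does not depend on the other jobs. Let $D(\omega,\omega')$ be the expectation, over the ranking, of $D(i,j)$ for two distinct jobs of types $\omega$ and $\omega'$. Then
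$$\min\{|\omega|,|\omega'|\}\le D(\omega,\omega')\le|\omega|+|\omega'|.\tag{4}$$

**Phases.** SCOUT has an integer parameter $q\ge1$. Let
$$L=2^q,\qquad\eta=\frac1{(k+5)L},\qquad Q=(1+1/\eta)^k.$$
The algorithm draws $r$ uniformly from $\{0,\dots,q-1\}$ and sets $B=\{2^{r+qi}:i\in\mathbb Z\}$.

The *height* of operation $i$ of job $j$ is $(\ell_{j,1}+\dots+\ell_{j,i})/w_j$. It is known as soon as the operation is available. Operations of height $0$ are executed at time $0$. For $b\in B$ and $a=b/L$, *phase $b$* executes exactly the operations with height in $(a,b]$. Phases run in increasing order, and empty phases are skipped.

The jobs that are unfinished at the start of phase $b$ form the set $J_b=\{j:y_j>a\}$. A job in $J_b$ is *open* if it still has an unexecuted test at that time.

Each $j\in J_b$ has a *phase type* $\omega^j$. Its $i$-th entry is $\ell_{j,i}/w_j$ rounded up to a multiple of $\eta b$ if operation $i$ belongs to the phase, and $0$ otherwise. There are at most $Q$ possible phase types, and
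$$|\omega^j|\le\min\{y_j,b\}+k\eta b\le2b.\tag{5}$$
The phase type of a job that is not open is known when the phase starts.

> **Phase $b$ of SCOUT**
>
> 1. Sample each open job independently with probability $\eta$. Execute all operations of the sampled jobs that belong to the phase. This reveals their phase types.
> 2. Set $\hat w_j=w_j/\eta$ for sampled jobs, $\hat w_j=0$ for the other open jobs, and $\hat w_j=w_j$ for the jobs of $J_b$ that are not open. Compute the indices of the random job that takes the type $\omega^j$ with probability proportional to $\hat w_j$. If all $\hat w_j$ vanish, let all indices be $0$.
> 3. Simulate INDEX with these indices on the unsampled jobs of $J_b$, using their phase types. Whenever INDEX selects an operation that belongs to the phase, execute it.

Step 3 can be carried out online. The entry $\omega^j_i$ is known once operation $i$ is available. As soon as an available operation has height above $b$, all remaining entries of that job are known to be $0$.

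### 3.2 Upper bound on the competitive ratio of SCOUT

**Intuitive overview of analysis.** Suppose that every job independently has one of the following two forms, each with probability $1/2$:

- test time $1$, and processing time $0$ with probability $1/3$ and $3$ otherwise;
- test time $2$, and processing time $0$ with probability $2/3$ and $3$ otherwise.

Every operation costs $3$ time units per expected completion, so the online cost is about $3n^2/2$ in whichever order the operations are executed. The sizes $1,2,4,5$ have probabilities $\frac16,\frac13,\frac13,\frac16$, and the expected minimum of two sizes is $20/9$. The ratio is $27/20$, which already exceeds $4/3$.

Up to scaling, this is a fair job: all its nonzero indices are equal. A general random job has many different indices. We slice it at every level $x$, keeping only the operations whose index exceeds $x$, and show that each slice is a fair job. The cost of INDEX is the sum of the costs of the slices. The offline cost is at least the sum of the offline costs of the slices. This gives the factor $\rho_k$ when the distribution is known.

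The phases remove the need to know the distribution. Within one phase, only a bounded range of scales matters, so a small sample suffices. The random offset $r$ makes the loss at the phase boundaries small.

**Formal analysis.**

**Theorem 2.** *Let $\varepsilon>0$ and $q=\lceil24/\varepsilon\rceil$. On every instance, SCOUT satisfies*
$$\mathbb E[\mathit{ALG}]\le(\rho_k+\varepsilon)\,\mathit{OPT}+C\sum_jw_jt_j,$$
*where $C=16QL/\eta^2$ depends only on $k$ and $\varepsilon$.*

**Corollary 3.** *With this choice of $q$, SCOUT is asymptotically $(\rho_k+2\varepsilon)$-competitive.*

*Proof.* Let $t_j,w_j\le1$ for all $j$. If $t_j/w_j>x$, then $y_j>x$ and $w_j\le\min\{1,1/x\}$. The Cauchy–Schwarz inequality and (2) give
$$\sum_jw_jt_j=\int_0^\infty\sum_{j:\,t_j/w_j>x}w_j^2\,dx\le\int_0^\infty N(x)\min\{1,1/x\}\,dx\le\sqrt2\,\|N\|\le2\sqrt{\mathit{OPT}}.$$
Finally, $2C\sqrt{\mathit{OPT}}\le\varepsilon\,\mathit{OPT}+C^2/\varepsilon$. ∎

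The rest of this subsection proves Theorem 2. We first express the delays of INDEX through the indices.

**Lemma 4.** *Let $\omega$ and $\omega'$ be independent random jobs, each scheduled by INDEX with its own indices. Let $M$ and $M'$ be their largest indices. Then $\mathbb E\,D(\omega,\omega')=\mathbb E\min\{M,M'\}$.*

*Proof.* Condition on the second job and on the ranking. Let $E_i$ be the event that operation $i$ of the first job is executed before the second job completes. This event is determined by the key of that operation, and hence by $\omega_{\le i}$.

Let $\Delta_i=(\theta_i-M_{i+1})^+=M_i-M_{i+1}$. By (3),
$$\mathbb E\sum_i\omega_i\mathbf 1[E_i]=\mathbb E\sum_i\Delta_i\mathbf 1[E_i].$$
If $\Delta_i>0$, then $\theta_i$ exceeds all later indices. Operations $i$ and $k$ then have the same key, so $\mathbf 1[E_i]=\mathbf 1[E_k]$. Since $\sum_i\Delta_i=M$, the right side equals $\mathbb E[M\cdot\mathbf 1[E_k]]$.

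The event $E_k$ says that the first job completes first. Remove the conditioning and add the symmetric identity for the second job. The claim follows because the job that completes first has largest index $\min\{M,M'\}$. ∎

The next lemma is the decomposition into fair jobs.

**Lemma 5.** *If $\omega$ and $\omega'$ are independent copies of a random job, then*
$$\mathbb E\min\{M,M'\}\le\rho_k\,\mathbb E\min\{|\omega|,|\omega'|\}.$$

*Proof.* For $x\ge0$, call position $i$ *marked* if $\theta_i>x$. Define
$$s_i^x=\mathbf 1[\theta_i>x]\cdot\Pr[M_{i+1}\le x\mid\omega_{\le i}],\qquad S^x=\sum_{i=1}^ks_i^x .$$
By Fubini's theorem and (3),
$$\int_0^\infty s_i^x\,dx=\mathbb E\big[(\theta_i-M_{i+1})^+\mid\omega_{\le i}\big]=\omega_i .$$
Hence $|\omega|=\int_0^\infty S^x\,dx$.

Fix $x$ with $\Pr[M>x]>0$. On the event $M>x$, let $i_1<\dots<i_T$ be the marked positions, so that $1\le T\le k$. We claim that, conditional on $M>x$, the sequence $(s^x_{i_1},\dots,s^x_{i_T})$ is a fair job.

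The prefix $\omega_{\le i}$ determines whether $i$ is the $l$-th marked position. If it is, then $M>x$ holds, and the prefix also determines $s^x_{i_1},\dots,s^x_{i_l}$. Given such a prefix, $T=l$ holds exactly when $M_{i+1}\le x$. This has conditional probability $s_i^x=s^x_{i_l}$. Averaging over all such prefixes, for all $i$, with the same values $s^x_{i_1},\dots,s^x_{i_l}$ gives the condition of Definition 1.

The size of this fair job is $S^x$. Let $S'^x$ be the corresponding variable for $\omega'$. Both variables are nonnegative, so conditioning on $M>x$ and $M'>x$ yields
$$\mathbb E\min\{S^x,S'^x\}\ge\lambda_k\Pr[M>x]^2 .$$
This is also true when $\Pr[M>x]=0$. The minimum of two integrals is at least the integral of the minimum. Therefore
$$\mathbb E\min\{|\omega|,|\omega'|\}\ge\int_0^\infty\mathbb E\min\{S^x,S'^x\}\,dx\ge\lambda_k\int_0^\infty\Pr[M>x]^2\,dx=\lambda_k\,\mathbb E\min\{M,M'\}.\qquad∎$$

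We now return to a fixed, adversarially chosen instance. Let $V_b$ be the sum of $w_j^2$ over the jobs that are open in phase $b$. The set $J_b$, the open jobs and the phase types depend only on the instance and on $b$.

**Lemma 6.** *Fix $r$. For $b\in B$ and $a=b/L$, the expected total charge of the operations of phase $b$ is at most*
$$\frac{\rho_k}2\int_a^bN^2+2N(a)H(a)+N(b)H(b)+\frac{8Q}{\eta^2}\,bV_b .$$

*Proof.* Let $W=N(a)$ be the weight of $J_b$. The operations of job $j$ in this phase have total length at most $w_j\min\{y_j,b\}$. Step 1 therefore has expected duration at most $\eta bW$, and expected charge at most $\eta bW^2$.

*The charge of Step 3.* Let $v$ be the vector, indexed by phase types, with $v_\omega=\sum_{j\in J_b:\,\omega^j=\omega}w_j$. Define $\hat v$ in the same way from the weights $\hat w_j$. Let $D$ be the matrix $(D(\omega,\omega'))$ for the indices computed in Step 2, and let $G$ be the matrix $(\min\{|\omega|,|\omega'|\})$. Both matrices are restricted to the types that occur in $J_b$.

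Fix the sample. By (1), the expected total charge in the simulated schedule is
$$\tfrac12\sum_jw_j^2|\omega^j|+\sum_{i<j}w_iw_jD(\omega^i,\omega^j),$$
where the sums range over unsampled jobs. By (4), this is at most $\frac12v^{\mathsf T}Dv$.

No real operation is longer than its simulated counterpart. Moreover, a job that is unfinished in the real schedule is either unfinished in the simulation or has $y_j>b$. The jobs of the latter kind have weight at most $N(b)$, and Step 3 lasts at most $H(b)$. Given the sample, the expected charge of Step 3 is thus at most
$$\tfrac12v^{\mathsf T}Dv+N(b)H(b).\tag{6}$$

*The estimation error.* Lemmas 4 and 5, applied to the random job of Step 2, give $\hat v^{\mathsf T}D\hat v\le\rho_k\,\hat v^{\mathsf T}G\hat v$. This is trivial if $\hat v=0$.

Let $\Delta=\|v-\hat v\|_1$. For a symmetric matrix $K$ with entries in $[0,\kappa]$,
$$|v^{\mathsf T}Kv-\hat v^{\mathsf T}K\hat v|=|(v-\hat v)^{\mathsf T}K(v+\hat v)|\le\kappa\Delta(2W+\Delta)\le\kappa\,(\eta W^2+2\Delta^2/\eta).$$
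By (4), (5) and $\rho_k\le2$, the entries of both $D$ and $\rho_kG$ lie in $[0,4b]$. Hence, for every sample,
$$\tfrac12v^{\mathsf T}Dv\le\tfrac{\rho_k}2v^{\mathsf T}Gv+4\eta bW^2+8b\Delta^2/\eta.\tag{7}$$
The vector $\hat v$ is an unbiased estimate of $v$, and the variances of its at most $Q$ coordinates sum to at most $V_b/\eta$. By the Cauchy–Schwarz inequality, $\mathbb E\Delta^2\le QV_b/\eta$.

*The offline term.* By (5),
$$v^{\mathsf T}Gv\le\sum_{i,j\in J_b}w_iw_j\min\{y_i,y_j,b\}+k\eta bW^2=aW^2+\int_a^bN^2+k\eta bW^2.\tag{8}$$

We combine the charge of Step 1 with (6)–(8) and use $\rho_k\le2$. The expected charge of the phase is at most
$$\frac{\rho_k}2\int_a^bN^2+aW^2+(k+5)\eta bW^2+N(b)H(b)+\frac{8Q}{\eta^2}\,bV_b .$$
The lemma follows from $(k+5)\eta b=a$ and $aW^2=aN(a)^2\le N(a)H(a)$. ∎

*Proof of Theorem 2.* Sum Lemma 6 over all $b\in B$. For fixed $r$, the expected total charge is at most
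$$\frac{\rho_k}2\|N\|^2+3\sum_{b\in B}N(b)H(b)+\frac{8Q}{\eta^2}\sum_{b\in B}bV_b .$$

If job $j$ is open in phase $b$, then one of its tests has height above $b/L$, so $b<Lt_j/w_j$. The elements of $B$ below this bound sum to at most $2Lt_j/w_j$. The last term is therefore at most $C\sum_jw_jt_j$.

For the middle term, note that $N(x)$ and $H(x)/x$ are non-increasing. Thus $N(b)H(b)\le2\int_{b/2}^bN(x)H(x)\,dx/x$ for every $b>0$. Each power of $2$ belongs to $B$ with probability $1/q$. The Cauchy–Schwarz inequality and Hardy's inequality $\|H(x)/x\|\le2\|N\|$ now give
$$\mathbb E\sum_{b\in B}N(b)H(b)\le\frac2q\int_0^\infty N(x)\frac{H(x)}x\,dx\le\frac4q\|N\|^2 .$$
Altogether,
$$\mathbb E[\mathit{ALG}]\le\frac12\sum_jw_j\sigma_j+\Big(\rho_k+\frac{24}q\Big)\frac{\|N\|^2}2+C\sum_jw_jt_j ,$$
and the theorem follows from (2). ∎

### 3.3 Lower bound for randomized algorithms

**Theorem 7.** *Let $\rho<\rho_k$. No randomized algorithm satisfies $\mathbb E[\mathit{ALG}]\le\rho\,\mathit{OPT}+o(n^2)$ on all instances with $n$ jobs of unit weight and size at most $1$. This holds even if operations may be preempted, and on any fixed number $m$ of identical machines.*

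*Proof.* We may assume $\rho>0$. Choose a fair job with $\lambda:=\mathbb E\min\{S,S'\}<1/\rho$. Take $n$ independent copies, where a copy has operations of lengths $s_1,\dots,s_T,0,\dots,0$. Dividing all lengths by $k$ makes the sizes at most $1$ and changes no ratio, so we work with the unscaled lengths.

Fix the random bits of the algorithm. Say that a job *ends* when its operation $T$ finishes. List the operations with number at most $T$, over all jobs, in the order in which they finish. Simultaneous completions are listed, and their outcomes revealed, one at a time.

Let $x_l$ be the length of the $l$-th operation in the list. Let $A_l$ be the number of jobs that have not ended before it in the list. A job cannot complete until all listed operations up to its own end have been executed. Hence
$$\mathit{ALG}\ge\frac1m\sum_lx_lA_l .$$

Condition on everything revealed before the outcome of the $l$-th operation, including which jobs have ended. This determines $x_l$ and $A_l$. By independence and Definition 1, the operation ends its job with conditional probability $x_l$. Therefore
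$$\mathbb E\sum_lx_lA_l=\mathbb E\sum_l\mathbf 1[\text{the $l$-th operation ends its job}]\,A_l=n+(n-1)+\dots+1 .$$
So $\mathbb E[\mathit{ALG}]\ge n^2/(2m)$.

List scheduling of whole jobs in order of size shows $\mathit{OPT}\le\sum_j\sigma_j+\frac1m\sum_{i<j}\min\{\sigma_i,\sigma_j\}$. Thus $\mathbb E[\mathit{OPT}]\le n+\lambda n^2/(2m)$. Averaging over the random bits as well, we get
$$\mathbb E[\mathit{ALG}-\rho\,\mathit{OPT}]\ge(1-\rho\lambda)\frac{n^2}{2m}-\rho n .$$
Some fixed instance attains at least this difference. ∎

Together, Corollary 3 and Theorem 7 show that the optimal asymptotic ratio is $\rho_k$.

### 3.4 Stochastic jobs and parallel machines

When the distributions of the jobs are known, no sampling is needed and the additive term disappears.

**Theorem 8.** *Let the jobs have arbitrary fixed weights and be drawn independently from known, possibly different, distributions with finite means. Then INDEX satisfies $\mathbb E[\mathit{ALG}]\le\rho_k\,\mathbb E[\mathit{OPT}]$. No online policy guarantees a smaller factor.*

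*Proof.* For independent copies of jobs $i$ and $j$, where $i=j$ is allowed, let $a_{ij}$ be the expected minimum of their largest indices. Let $g_{ij}$ be the expected minimum of their normalized sizes.

Consider the random job that picks a label $j$ with probability proportional to $w_j$ and then draws a type from the distribution of job $j$. Lemma 5 gives $\sum_{i,j}w_iw_j(a_{ij}-\rho_kg_{ij})\le0$. By Lemma 4 and (4), $a_{jj}\ge g_{jj}$. Also $g_{jj}\le\mathbb E\,y_j$. Hence
$$\sum_{i<j}w_iw_j(a_{ij}-\rho_kg_{ij})\le\frac12\sum_jw_j^2(\rho_kg_{jj}-a_{jj})\le(\rho_k-1)\sum_jw_j\,\mathbb E\,\sigma_j .$$
By (1) and Lemma 4, this implies the upper bound. The lower bound follows from the proof of Theorem 7, which uses independent jobs with a known distribution. ∎

**Corollary 9.** *On $m$ identical machines, for every $\varepsilon>0$, there is a randomized algorithm with*
$$\mathbb E[\mathit{ALG}]\le(\rho_k+\varepsilon)\,\mathit{OPT}+C'\sum_jw_j\sigma_j,$$
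*where $C'$ depends only on $k$ and $\varepsilon$. For no $m$ can the factor $\rho_k$ be reduced.*

*Proof.* Assign each job independently to a uniformly random machine, and run SCOUT on each machine. Let $\mathit{OPT}_1$ be the single-machine optimum of the whole instance. Two jobs share a machine with probability $1/m$. By (1), the optima of the $m$ subinstances have expected sum at most $\sum_jw_j\sigma_j+\mathit{OPT}_1/m$.

Ordering the jobs by their completion times in an optimal $m$-machine schedule shows $\mathit{OPT}_1/m\le\mathit{OPT}$. Now apply Theorem 2 to each machine. The last statement follows from Theorem 7. ∎

## 4 The Value of the Optimal Ratio

For a fair job with size $S$, let $P(x)=\Pr[S>x]$. Then $\mathbb E\min\{S,S'\}=\|P\|^2$. For every $f\in L^2(0,\infty)$, the inequality $\|P-f\|^2\ge0$ gives
$$\mathbb E\min\{S,S'\}\ge2\,\mathbb E\int_0^Sf-\|f\|^2.\tag{9}$$
Both lower bounds on $\lambda_k$ below come from a suitable choice of $f$.

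### 4.1 One test per job

**Theorem 10.** *Let $z\approx0.46734$ be the unique root in $(0,1)$ of $z+(1+z^2)\arctan z=1$. Then $\lambda_2=1-(1+z)^2/8$, and hence $\rho_2\approx1.36824$.*

*Proof.* The left side of the equation is increasing on $[0,1]$, equals $0$ at $0$ and exceeds $1$ at $1$. So $z$ is well defined.

A fair job with at most two operations is specified by the distribution of its first length $s$. Given $s$, its size is $s$ with probability $s$, and $1+s$ otherwise.

*The candidate.* Let
$$\alpha=\frac{1-z}2,\qquad\beta=\frac{1+z}2,\qquad R(s)=s^2+(1-s)^2,\qquad c=\frac{R(\alpha)}2=\frac{1+z^2}4 .$$
Define $\psi(s)=2c/R(s)^2$ on $[\alpha,\beta]$, and $\psi(s)=0$ elsewhere. The substitution $\xi=2s-1$ turns $R$ into $(1+\xi^2)/2$. It gives
$$\int_\alpha^\beta\psi=z+(1+z^2)\arctan z=1,\qquad\int_\alpha^\beta\frac cR=\frac{1+z^2}2\arctan z=\alpha.\tag{10}$$
Thus $\psi$ is a probability density, and it is symmetric about $1/2$.

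Let $S^*$ be the size of the fair job whose first length has density $\psi$. Set $f(x)=\Pr[S^*>x]$ and $h(x)=\int_0^xf$. For $s\in[0,1]$,
$$f(s)=1-\int_0^sx\,\psi(x)\,dx,\qquad f(1+s)=\int_s^1(1-x)\,\psi(x)\,dx .$$
The difference $u(s)=f(s)-f(1+s)$ satisfies $u(0)=1/2$ and $u'=(1-2s)\psi$. On $[\alpha,\beta]$ we also have $(c/R)'=(1-2s)\psi$, and $c/R=1/2$ at both ends. Hence $u=c/R$ on $[\alpha,\beta]$, and $u=1/2$ on the rest of $[0,1]$.

By (10), $2h(1)-h(2)=\int_0^1u=2\alpha$. Since $h(2)=\mathbb ES^*=1$, we obtain $h(1)=\frac12+\alpha$. Moreover, $f=1$ on $[0,\alpha]$ and $f=\frac12$ on $[1,1+\alpha]$. Therefore
$$h(\alpha)=\alpha,\qquad h(1+\alpha)=\tfrac12+\tfrac32\alpha.\tag{11}$$

*Optimality.* Every fair job with at most two operations satisfies $\mathbb E\,h(S)=\mathbb E\,g(s)$, where
$$g(s)=s\,h(s)+(1-s)\,h(1+s).$$
The derivative of $g$ is continuous:
$$g'(s)=f(s)-\big(h(1+s)-h(s)\big)-(1-s)\,u(s).$$
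For $s\notin\{\alpha,\beta\}$,
$$g''(s)=-s\,\psi+2u-(1-s)(1-2s)\,\psi=2u-R\,\psi .$$
This equals $0$ on $(\alpha,\beta)$ and $1$ outside $[\alpha,\beta]$. By (11),
$$g'(\alpha)=1-\frac{1+\alpha}2-\frac{1-\alpha}2=0,\qquad g(\alpha)=\alpha+\frac{1-\alpha^2}2=1-\frac{\beta^2}2=:\lambda .$$
So $g$ is convex, equals $\lambda$ on $[\alpha,\beta]$, and is at least $\lambda$ on $[0,1]$.

For the candidate, it follows that $\|f\|^2=\mathbb E\,h(S^*)=\lambda$, so $\lambda_2\le\lambda$. For any fair job with at most two operations, (9) gives $\mathbb E\min\{S,S'\}\ge2\lambda-\lambda=\lambda$. Hence $\lambda_2=1-\beta^2/2=1-(1+z)^2/8$. ∎

The hard instance is therefore explicit. Test times are drawn from the density $\psi$ on $[0.266\ldots,\,0.733\ldots]$. A job with test time $s$ has processing time $0$ with probability $s$, and processing time $1$ otherwise.

With uniform test times and unit weights, all phase types in a phase have the same first entry. The fair jobs in the proof of Lemma 5 then have a deterministic first length $s$, for which $\mathbb E\min\{S,S'\}=s+(1-s)^2\ge3/4$. On these instances, Theorem 2 holds with $4/3$ in place of $\rho_2$, in agreement with [12].

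### 4.2 Many tests per job

**Theorem 11.** *For every $k\ge1$,*
$$2-\frac2{k+1}\le\rho_k\le2-\frac2{k+2+\frac14\ln k}.$$

*Proof.* For the lower bound, take $s_i=1/(k-i+1)$, so that $T$ is uniform on $\{1,\dots,k\}$. Then
$$\mathbb E\min\{S,S'\}=\sum_{i=1}^ks_i\Pr[T\ge i]^2=\sum_{l=1}^k\frac1l\cdot\frac{l^2}{k^2}=\frac{k+1}{2k}.$$

For the upper bound, define $\delta_1=1/4$ and $\delta_{k+1}=\delta_k/(1+\delta_k)^2$. We show by induction that every fair job with at most $k$ operations satisfies
$$\mathbb E\,e^{-S}\le\frac{1-\delta_k}2.\tag{12}$$
For $k=1$ we have $S=1$, and $1/e\le3/8$.

Consider a fair job with at most $k+1$ operations, and write $\delta=\delta_k$. Conditional on $s_1=s$ and $T>1$, the remaining operations form a fair job with at most $k$ operations. Therefore
$$\mathbb E[e^{-S}\mid s_1=s]\le e^{-s}\Big(s+(1-s)\frac{1-\delta}2\Big)\le\frac{1+\delta}2\,e^{-\tau},$$
where $\tau=2\delta/(1+\delta)\in[0,1]$ is the value of $s$ that maximizes the middle expression. Since $\tau\le1$,
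$$e^{-\tau}\le1-\tau+\frac{\tau^2}2-\frac{\tau^3}6+\frac{\tau^4}{24}\le\Big(1-\frac\tau2\Big)\Big(1-\frac\tau2+\frac{\tau^2}4\Big)=\frac{1-\delta_{k+1}}{1+\delta}.$$
This proves (12).

Now apply (9) with $f(x)=e^{-x}$. We obtain $\lambda_k\ge2\cdot\frac{1+\delta_k}2-\frac12=\frac12+\delta_k$.

The recursion can be written as $1/\delta_{k+1}=1/\delta_k+2+\delta_k$. It first gives $1/\delta_k\ge2k+2$, and then
$$\frac1{\delta_k}\le2k+2+\sum_{i=1}^{k-1}\frac1{2i+2}\le2k+2+\frac12\ln k .$$
The claim follows from $\rho_k\le\dfrac2{1+2\delta_k}=2-\dfrac4{2+1/\delta_k}$. ∎

## 5 Conclusion

We have determined the optimal asymptotic ratio of randomized algorithms for scheduling with obligatory tests, for arbitrary test times, arbitrary weights and any number of tests per job. With one test per job it is $1.36824\ldots$, strictly above the value for uniform tests. As the number $k$ of operations grows, it approaches the non-clairvoyant ratio $2$, with a gap of about $2/k$.

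Several questions remain. The additive constant of SCOUT is exponential in $1/\varepsilon$, and we do not know whether an additive term is needed at all. For $k=2$, the optimal strict ratio lies between $\rho_2$ and the golden ratio. Theorem 8 shows that any lower bound above $\rho_2$ would have to use correlated jobs. It would also be interesting to find closed forms for $\rho_k$ with $k\ge3$, and to determine how quickly the deterministic ratio approaches $2$.
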